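\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\P}{\mathcal P}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\idrank}{idrank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codom}{codom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\begin{document}

\title[Diagram monoids and half diagrams]
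{Diagram monoids and half diagrams: a short proof of the East--Gray theorem on generating sets of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of East and Gray on the proper ideals of the partition, Brauer and Jones monoids. The theorem states that each such ideal is idempotent generated, gives the common value of its rank and idempotent rank, and describes all of its generating sets of that size. The proof rests on three factorizations, written in terms of half diagrams, which are the same for all three monoids. It needs no structure theory of semigroups and no matching theory. Idempotent generation of the singular parts, an input to the original proof, comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}\label{sect_intro}

The partition, Brauer and Temperley--Lieb algebras have bases of diagrams, which are multiplied by stacking; see \cite{Brauer,Martin,GL}. If the scalars that arise are ignored, these bases become the partition, Brauer and Jones monoids $\P_n$, $\B_n$ and $\J_n$, from which the algebras may be rebuilt as twisted semigroup algebras \cite{Wilcox}. The non-invertible elements of each of these monoids are products of idempotents. This was proved for $\P_n$ by East \cite{East2011}, and for $\B_n$ by Maltcev and Mazorchuk \cite{MM}, and it is classical for $\J_n$. The model for such results is Howie's theorem on the full transformation monoid \cite{Howie}. Howie and McFadden \cite{HM} went on to show that each proper ideal of that monoid has equal \emph{rank} and \emph{idempotent rank}, these being the least sizes of a generating set and of a generating set of idempotents.

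East and Gray \cite[Theorems 7.5, 8.4 and 9.5]{EG} proved that every proper ideal of $\P_n$, $\B_n$ or $\J_n$ is idempotent generated, showed that its rank and idempotent rank agree, calculated this number, and characterized the generating sets of that size. Their argument begins with the three theorems on singular parts just mentioned. A lemma of FitzGerald \cite{FitzGerald} carries idempotent generation down to the principal factors, and a separate construction in each monoid shows that an ideal is generated by its elements of greatest rank. The principal factors are then treated as Rees matrix semigroups, and their minimal generating sets are obtained from a theorem of Gray \cite[Theorem 2.10]{Gray} on a strong form of Hall's marriage condition. Subsequent work covers partial Brauer and Motzkin monoids \cite{DEG}, and the free idempotent generated semigroup associated with $\P_n$ \cite{EGMR}. Dolinka and East \cite{DE} treat the ideals of the twisted Brauer monoid, and recover the theorem of Maltcev and Mazorchuk from their results.

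Here we prove the East--Gray theorem in full, starting from the definition of the product and using none of the results above. A diagram of rank $r$ may be cut across the middle and written as $u^*v$, where $u$ and $v$ are half diagrams and $uu^*=vv^*=1_r$. We keep the $r$ cut strands \emph{numbered}, so that the maximal subgroups never need separate attention. The proof then comes down to the following three identities.
\begin{itemize}
\item If $u_{i-1}u_i^*=1_r$ for all $i$, then $(u_0^*u_0)(u_1^*u_1)\cdots(u_k^*u_k)=u_0^*u_k$. This replaces the theorems on singular parts and FitzGerald's lemma.
\item For a suitable half diagram $e$, we have $(u^*e)(a\oplus b)(e^*v)=u^*av$, whatever the rank of $b$. This produces the elements of lower rank, in all three monoids at once.
\item If $u_k=u_0$, then $(u_0^*u_1)(u_1^*u_2)\cdots(u_{k-1}^*u_k)=u_0^*u_0$. This replaces the Rees theorem and Gray's theorem.
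\end{itemize}

Several of the ingredients are known. Cutting diagrams in half is the usual way to construct cellular bases \cite{GL,Wilcox}. The relation $uv^*=1_r$ is called \emph{vertical position} by Khovanov, Sitaraman and Tubbenhauer \cite[Section 4D]{KST}, who prove connectedness of the resulting graph in the Temperley--Lieb case while studying extensions of representations; Kauffman \cite{Kauffman} uses the same relation to construct idempotents. Reading products of idempotents from paths in a graph goes back to Graham \cite{Graham}, and permuting points with the help of a spare point is familiar from Howie's work \cite{Howie}. For sets of idempotents, the sufficiency of a covering by circuits of generators is noted in \cite[Remark 6.8]{EG}, and Lemma~\ref{lem_cycle} applies this idea to arbitrary elements. The closing enumerations are standard, and for $\P_n$ and $\B_n$ they are those of \cite{EG}. We do not revisit the further results of \cite{EG} on the idempotent generating sets of the singular parts, or on cell modules.

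The article is arranged as follows. Section~\ref{sect_half} sets up the notation. In Section~\ref{sect_gen}, we derive the theorem from two elementary conditions on half diagrams. In Sections~\ref{sect_Pn}, \ref{sect_Bn} and~\ref{sect_Jn}, we check these conditions, and evaluate the ranks, for the partition, Brauer and Jones monoids in turn.

\section{Diagrams and half diagrams}\label{sect_half}

Put $[n]=\{1,\ldots,n\}$, and $U'=\{x':x\in U\}$ for $U\sub[n]$. For $m,n\geq0$, let $\P_{m,n}$ consist of the set partitions of $[m]\cup[n]'$. We call these \emph{diagrams}, and draw them as graphs whose components are the blocks, with $[m]$ on an upper row and $[n]'$ on a lower row. For $\al\in\P_{l,m}$ and $\be\in\P_{m,n}$, glue the lower row of $\al$ to the upper row of $\be$. The product $\al\be\in\P_{l,n}$ records which vertices of the two outer rows are then connected. This product is associative, and the identities $1_n$ have blocks $\{i,i'\}$. We write $\al^*$ for $\al$ with its rows interchanged, and $\al\oplus\be$ for $\al$ with $\be$ placed to its right. Directly from the definitions,
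\[
(\al\be)^*=\be^*\al^*,\qquad (\al\oplus\be)^*=\al^*\oplus\be^*,\qquad
(\al\oplus\be)(\gamma\oplus\delta)=\al\gamma\oplus\be\delta,
\]
whenever the right-hand sides are defined. The diagrams with all blocks of size $2$ form the sets $\B_{m,n}$, and those among them that can be drawn between the two rows without crossings (the \emph{planar} ones) form the sets $\J_{m,n}$. Both families are closed under the three operations.

Throughout, $\K$ is one of $\P$, $\B$, $\J$, and $\K_n$ is the monoid $\K_{n,n}$. We set $d=1$ if $\K=\P$, and $d=2$ otherwise. Note that $\K_{0,m}$ is non-empty when $d$ divides $m$, and that $\K_{0,0}$ contains only the empty diagram.

A \emph{transversal} of a diagram $\al$ is a block meeting both rows, and $\rank(\al)$ is the number of transversals. Let $\ker(\al)$ be the partition that $\al$ induces on its upper row, and call a class of $\ker(\al)$ \emph{marked} if it lies in a transversal. The union of the marked classes is $\dom(\al)$. We put $\coker(\al)=\ker(\al^*)$, $\codom(\al)=\dom(\al^*)$, and
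\[
\tp(\al)=(\ker(\al),\dom(\al)),\qquad \bt(\al)=(\coker(\al),\codom(\al)).
\]

Fix $n\geq1$. The ranks that occur in $\K_n$ are the integers $0\leq r\leq n$ with $r\equiv n\pmod d$, and we call these \emph{admissible}. For such $r$, let
\[
J_r=\{\al\in\K_n:\rank(\al)=r\},\qquad I_r=I_r(\K_n)=\{\al\in\K_n:\rank(\al)\leq r\},
\]
and let $\Pi_r=\{p\in J_r:p^2=p=p^*\}$ be the set of \emph{projections} of rank $r$. The subsemigroup generated by a set $A$ is denoted $\la A\ra$.

\begin{definition}[Half diagram]
A \emph{half diagram} of rank $r$ is an element of
\[
H_r=\{u\in\K_{r,n}:\rank(u)=r\}.
\]
We write $X_r=\{\bt(u):u\in H_r\}$ and $\rho_{nr}=|X_r|$.
\end{definition}

So a half diagram $u$ has transversals $\{i\}\cup U_i'$ for $i\in[r]$. Its other blocks lie in the lower row, and will be called \emph{free}. In other words, $u$ is the marked partition $\bt(u)$ together with a numbering $U_1,\ldots,U_r$ of the marked classes. Each part of the next lemma has a dual, obtained by applying $*$.

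\begin{lemma}\label{lem_basic}
Let $r$ be admissible.
\begin{enumerate}
\item[(i)] If $u,v\in H_r$, then $uu^*=1_r$, and $u^*v$ has rank $r$, top $\bt(u)$ and bottom $\bt(v)$.
\item[(ii)] If $\al\in J_r$, then $\tp(\al)=\bt(u)$ for some $u\in H_r$. For every such $u$, there is a unique $v\in H_r$ with $\al=u^*v$.
\item[(iii)] $\Pi_r=\{u^*u:u\in H_r\}$, and $\tp:\Pi_r\to X_r$ is a bijection.
\item[(iv)] If $\al,\be\in\K_n$, then $\rank(\al\be)\leq\rank(\al)$, and equality implies $\tp(\al\be)=\tp(\al)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $uu^*$, the vertex $i$ is joined through $U_i$ to $i'$ and to no other outer vertex. In $u^*v$, the $i$th marked class of $\bt(u)$ is joined to that of $\bt(v)$, and the unmarked classes remain blocks.

(ii) Number the transversals of $\al$ in order of their least upper vertices, and cut each into its upper and lower parts. This gives $\al=u^*v$ with $u,v\in H_r$, both halves being planar if $\al$ is. If $u$ is prescribed, use its numbering instead; for $\K=\J$ this is the same numbering. Uniqueness holds since $v=uu^*v=u\al$.

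(iii) By (i), $u^*u$ is a projection. Conversely, if $p=u^*v$ is a projection, then $p=pp^*=u^*vv^*u=u^*u$. Finally, $u^*u$ has top $\bt(u)$, and does not depend on the numbering of the marked classes.

(iv) An unmarked class of $\ker(\al)$ is a block of $\al\be$, so the marked classes of $\ker(\al\be)$ are unions of marked classes of $\ker(\al)$. Hence there are at most $\rank(\al)$ of them, and if there are exactly this many, then they are the marked classes of $\ker(\al)$.
\end{proof}

\begin{remark}
By (iv) and its dual, each $I_r$ is an ideal. There are no other non-empty ideals. Indeed, let $\al=u^*v\in J_r$ and $\be=u_1^*v_1\in J_s$ with $s\leq r$, and put $c=1_s\oplus z$ for any $z\in\K_{0,r-s}$. Then $\be=(u_1^*cu)\,\al\,(v^*c^*v_1)$.
\end{remark}

\section{Generating sets of ideals}\label{sect_gen}

\begin{definition}[Half diagram graph]
Let $\Gamma_r$ be the graph with vertex set $H_r$ in which $u$ and $v$ are adjacent if $uv^*=1_r$. This relation is symmetric, as $vu^*=(uv^*)^*$.
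\end{definition}

This is a numbered version of the projection graph of \cite[Section 5]{EG}. In the following sections, we will check that each of our three monoids satisfies these two conditions for every admissible $r<n$:
\begin{enumerate}
\item[(C)] the graph $\Gamma_r$ is connected;
\item[(F)] each $u\in H_r$ factorizes as $u=cw$, where $c\in\K_{r,r+d}$ has rank $r$ and $w\in H_{r+d}$.
\end{enumerate}
We assume them for the rest of this section. The next three lemmas correspond to the three identities in the introduction.

\begin{lemma}\label{lem_path}
If $r<n$ is admissible, then $J_r\sub\la\Pi_r\ra$.
\end{lemma}

\begin{proof}
Let $\al=u^*v\in J_r$. By (C), there is a path $u=u_0,u_1,\ldots,u_k=v$ in $\Gamma_r$, and then
\[
\al=u_0^*(u_0u_1^*)\cdots(u_{k-1}u_k^*)u_k=(u_0^*u_0)(u_1^*u_1)\cdots(u_k^*u_k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem_drop}
If $r$ is admissible and $r+d<n$, then $J_r\sub\la J_{r+d}\ra$.
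\end{lemma}

\begin{proof}
Put $t=r+d$ and $m=n-t$, so that $m$ is a positive multiple of $d$. Let $\al=u_1^*u_2\in J_r$, and use (F) to write $u_i=c_iw_i$. Then $\al=w_1^*aw_2$, where $w_1,w_2\in H_t$, and where $a=c_1^*c_2\in\K_t$ has rank $r$ by Lemma~\ref{lem_basic}(i), applied in $\K_t$. Choose any $b\in\K_m$ of rank $d$ and any $z\in\K_{0,m}$, and put $e=1_t\oplus z\in H_t$. Since $zbz^*$ is the empty diagram, $e(a\oplus b)e^*=a\oplus zbz^*=a$. Therefore
\[
\al=(w_1^*e)(a\oplus b)(e^*w_2),
\]
and all three factors belong to $J_t$.
\end{proof}

\begin{lemma}\label{lem_cycle}
Let $A\sub J_r$, and suppose $\tp$ and $\bt$ both map $A$ bijectively onto $X_r$. Then $\Pi_r\sub\la A\ra$.
\end{lemma}

\begin{proof}
For $u,v\in H_r$, draw an arrow $u\to v$ if $u^*v\in A$. Given $u$, exactly one element of $A$ has top $\bt(u)$, so exactly one arrow leaves $u$, by Lemma~\ref{lem_basic}(i) and (ii). Dually, exactly one arrow enters $u$. The arrows thus define a permutation of the finite set $H_r$, and each $u\in H_r$ lies on a cycle $u=u_0\to u_1\to\cdots\to u_k=u$ with $k\geq1$. As $u_iu_i^*=1_r$ for all $i$,
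\[
u^*u=(u_0^*u_1)(u_1^*u_2)\cdots(u_{k-1}^*u_k)\in\la A\ra.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm_general}
Suppose $\K_n$ satisfies \emph{(C)} and \emph{(F)}, and let $r<n$ be admissible. Then\emph{:}
\begin{enumerate}
\item[(i)] $I_r=\la\Pi_r\ra$\emph{;}
\item[(ii)] $\rank(I_r)=\idrank(I_r)=\rho_{nr}$\emph{;}
\item[(iii)] a set $A\sub I_r$ of size $\rho_{nr}$ generates $I_r$ if and only if $A\sub J_r$ and both $\tp$ and $\bt$ are injective on $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Repeated use of Lemma~\ref{lem_drop} gives $I_r=\la J_r\ra$, so (i) follows from Lemma~\ref{lem_path}.

Suppose $I_r=\la A\ra$. Each $p\in\Pi_r$ can be written as $\al\be$ with $\al\in A$ and $\be\in\K_n$ (possibly $\be=1_n$). Since $\rank(\al)\leq r$, Lemma~\ref{lem_basic}(iv) gives $\al\in J_r$ and $\tp(\al)=\tp(p)$. So $\tp$, and dually $\bt$, maps $A\cap J_r$ onto $X_r$. In particular $|A|\geq\rho_{nr}=|\Pi_r|$, and with (i) this proves (ii). If $|A|=\rho_{nr}$, it also follows that $A\sub J_r$ and that both maps are injective on $A$.

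Conversely, if $A\sub J_r$ has size $\rho_{nr}$ and both maps are injective on $A$, then they are bijections onto $X_r$. Lemma~\ref{lem_cycle} and (i) now give $\la A\ra=I_r$.
\end{proof}

\section{The partition monoid}\label{sect_Pn}

In this section $\K=\P$. An \emph{arrangement} is a tuple $x=(x_1,\ldots,x_r)$ of distinct elements of $[n]$. A \emph{move} replaces one entry by an element of $[n]$ that does not occur in the tuple.

\begin{lemma}\label{lem_moves}
If $r<n$, then any arrangement $x$ of length $r$ can be turned into any other, $y$, by at most $2r$ moves.
\end{lemma}

\begin{proof}
Treat $i=1,\ldots,r$ in turn. If $y_i$ currently occupies a place after the $i$th, replace it there by an unused element, which exists as $r<n$. Then put $y_i$ in the $i$th place, if it is not there already. The earlier places are not disturbed.
\end{proof}

\begin{lemma}\label{lem_Pn}
The monoid $\P_n$ satisfies \emph{(C)} and \emph{(F)}.
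\end{lemma}

\begin{proof}
Let $r<n$, and let $u\in H_r$ have transversals $\{i\}\cup U_i'$.

(C) For an arrangement $x$, let $e_x\in H_r$ have transversals $\{i,x_i'\}$ and all other blocks singletons. If $x_i\in U_i$ for all $i$, then $ue_x^*=1_r$. So every half diagram is adjacent to some $e_x$. If $x$ and $y$ differ by a move, then the sets $\{i,x_i',y_i'\}$ are pairwise disjoint, and any half diagram with these transversals is adjacent to both $e_x$ and $e_y$. By Lemma~\ref{lem_moves}, $\Gamma_r$ is connected.

(F) If $u$ has a free block, form $w$ by joining it to a new upper vertex $r+1$, and form $c$ from $1_r$ by adding the singleton $\{(r+1)'\}$. Otherwise, as $r<n$, some $U_j$ has at least two points. In this case, form $w$ by detaching one point of $U_j'$ from its block and joining it to a new upper vertex $r+1$, and form $c$ from $1_r$ by adding $(r+1)'$ to the block $\{j,j'\}$. Either way, $u=cw$.
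\end{proof}

The two cases in the proof of (F) are also the cases distinguished in \cite[Lemma 7.4]{EG}. Below, $S(n,j)$ is the number of partitions of an $n$-set into $j$ classes, and $B_n$ is the total number of its partitions.

\begin{theorem}[East and Gray {\cite[Theorem 7.5]{EG}}]\label{thm_Pn}
Let $0\leq r\leq n-1$. Then $I_r(\P_n)$ is generated by its projections of rank $r$, and
\[
\rank(I_r(\P_n))=\idrank(I_r(\P_n))=\sum_{j=r}^nS(n,j)\binom jr=\sum_{j=r}^n\binom njS(j,r)B_{n-j}.
\]
A subset of $I_r(\P_n)$ of this size is a generating set precisely when its elements $\al$ all have rank $r$, the pairs $(\ker(\al),\dom(\al))$ are distinct, and the pairs $(\coker(\al),\codom(\al))$ are distinct.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_general} and Lemma~\ref{lem_Pn}, we need only count $X_r$, the set of partitions of $[n]$ with $r$ marked classes. Sorting these by their number $j$ of classes gives the first sum. Sorting them by the number $j$ of points in marked classes gives the second.
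\end{proof}

\begin{example}
Let $n=3$ and $r=2$. Write $\pi_i$ for the projection of rank $2$ with blocks $\{i\}$ and $\{i'\}$, and $\pi_{ij}$ for the one with block $\{i,j,i',j'\}$. The diagram with blocks $\{1,2'\}$, $\{2,1'\}$, $\{3\}$, $\{3'\}$ is $e_{(1,2)}^*e_{(2,1)}$. The moves $(1,2)\to(3,2)\to(3,1)\to(2,1)$ factorize it as $\pi_3\pi_{13}\pi_1\pi_{12}\pi_2\pi_{23}\pi_3$.
\end{example}

\begin{remark}
The paths constructed in Lemma~\ref{lem_Pn} have at most $4r+2$ edges. So an element of $\P_n$ of rank $r<n$ is a product of at most $4r+3$ projections of rank $r$, however large $n$ is.
\end{remark}

\section{The Brauer monoid}\label{sect_Bn}

Now let $\K=\B$. The transversals of $u\in H_r$ have the form $\{i,x_i'\}$, and we call the arrangement $x=(x_1,\ldots,x_r)$ the \emph{position} of $u$.

\begin{lemma}\label{lem_swap}
Let $u\in H_r$ have position $x$. Then $u$ is adjacent to\emph{:}
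\begin{enumerate}
\item[(i)] every $v\in H_r$ with position $x$\emph{;}
\item[(ii)] every $v$ obtained from $u$ by replacing a transversal $\{i,x_i'\}$ and a free block $\{y',z'\}$ with $\{i,y'\}$ and $\{x_i',z'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the product $uv^*$. If $\{j,x_j'\}$ is a block of both $u$ and $v$, then $j$ is joined to $j'$ through the middle vertex $x_j$. In (ii), the remaining upper vertex $i$ is joined to $i'$ through the middle vertices $x_i,z,y$. As all blocks of $uv^*$ have size $2$, it equals $1_r$.
\end{proof}

\begin{lemma}\label{lem_Bn}
The monoid $\B_n$ satisfies \emph{(C)} and \emph{(F)}.
\end{lemma}

\begin{proof}
Let $r<n$, and let $u\in H_r$ have position $x$.

(C) If $y$ is not an entry of $x$, then $y'$ lies in a free block. So every move from $x$ is realized by an edge at $u$, by Lemma~\ref{lem_swap}(ii). Now apply Lemmas~\ref{lem_moves} and~\ref{lem_swap}(i).

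(F) Let $\{y',z'\}$ be the free block of $u$ with $y$ least. Then $1,\ldots,y-1$ are entries of $x$, so $y-1\leq r$. Let $w\in H_{r+2}$ have the other free blocks of $u$, and position
\begin{equation}\label{eq_position}
(x_1,\ldots,x_{y-1},\,y,\,z,\,x_y,\ldots,x_r).
\end{equation}
Then $u=cw$ for $c=1_{y-1}\oplus\nu\oplus1_{r-y+1}$, where $\nu$ is the only element of $\B_{0,2}$.
\end{proof}

\begin{theorem}[East and Gray {\cite[Theorem 8.4]{EG}}]\label{thm_Bn}
Let $r=n-2k\geq0$, where $k\geq1$. Then $I_r(\B_n)$ is generated by its projections of rank $r$, and
\[
\rank(I_r(\B_n))=\idrank(I_r(\B_n))=\binom n{2k}(2k-1)!!=\frac{n!}{2^kk!\,r!}.
\]
A subset of $I_r(\B_n)$ of this size is a generating set precisely when its elements all have rank $r$, their kernels are distinct, and their cokernels are distinct.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm_general} and Lemma~\ref{lem_Bn}. The marked classes are now exactly the singleton classes, so tops and bottoms are determined by kernels and cokernels. An element of $X_r$ is given by $2k$ points of $[n]$ and one of the $(2k-1)!!=1\cdot3\cdots(2k-1)$ ways of pairing them.
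\end{proof}

\section{The Jones monoid}\label{sect_Jn}

Finally, let $\K=\J$. A Brauer half diagram with position $x$ is planar exactly when $x$ is increasing, no two free blocks cross, and no $x_i'$ lies between the two points of a free block. In that case the entries of $x$ cut the rest of $[n]$ into intervals, which we call \emph{gaps}. The points of each gap are paired among themselves, so every gap has even size.

\begin{lemma}\label{lem_Jn}
The monoid $\J_n$ satisfies \emph{(C)} and \emph{(F)}.
\end{lemma}

\begin{proof}
Let $r<n$, and let $u\in H_r$ have position $x$.

(C) By Lemma~\ref{lem_swap}(i), it is enough to connect $u$ to a half diagram with position $(1,\ldots,r)$. We use induction on $x_1+\cdots+x_r$. Suppose $x\neq(1,\ldots,r)$, so that the gap just before some $x_i$ is non-empty. By Lemma~\ref{lem_swap}(i) again, we may assume that every free block of $u$ joins consecutive points. Then $\{(x_i-2)',(x_i-1)'\}$ is a block of $u$. Lemma~\ref{lem_swap}(ii), with $y=x_i-2$ and $z=x_i-1$, gives a planar neighbour of $u$ whose position has smaller sum.

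(F) We check that the factors constructed in Lemma~\ref{lem_Bn} are planar. This is clear for $c$. Planarity of $u$ gives $x_i=i$ for $i<y$ and $x_i>z$ for $i\geq y$, so \eqref{eq_position} is increasing. Every other free block starts to the right of $y'$ and does not cross $\{y',z'\}$, so it has neither $y'$ nor $z'$ between its points. Hence $w$ is planar.
\end{proof}

\begin{theorem}[East and Gray {\cite[Theorem 9.5]{EG}}]\label{thm_Jn}
Let $r=n-2k\geq0$, where $k\geq1$. Then $I_r(\J_n)$ is generated by its projections of rank $r$, and
\[
\rank(I_r(\J_n))=\idrank(I_r(\J_n))=\binom nk-\binom n{k-1}=\frac{r+1}{n+1}\binom{n+1}k.
\]
A subset of $I_r(\J_n)$ of this size is a generating set precisely when its elements all have rank $r$, their kernels are distinct, and their cokernels are distinct.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm_general} and Lemma~\ref{lem_Jn}, as in the Brauer case. Planarity fixes the numbering of the transversals, so $\rho_{nr}$ is the number $h(n,k)$ of planar half diagrams with $n$ lower vertices and $k$ free blocks. In such a half diagram, if $n'$ lies in a transversal, delete that transversal. Otherwise, delete $n'$ and join its partner to a new last upper vertex. Both operations are reversible, so
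\[
h(n,k)=h(n-1,k)+h(n-1,k-1)\qquad\text{for $n\geq2k\geq2$,}
\]
where $h(n,0)=1$ and $h(2k-1,k)=0$. The numbers $\binom nk-\binom n{k-1}$ satisfy the same recurrence and boundary conditions.
\end{proof}

\begin{remark}
The case $r=n-d$ of Theorems~\ref{thm_Pn}, \ref{thm_Bn} and~\ref{thm_Jn} says that the singular parts of $\P_n$, $\B_n$ and $\J_n$ are generated by their $\binom{n+1}2$, $\binom n2$ and $n-1$ projections of greatest rank, respectively. In particular, we recover the generation results of \cite{East2011,MM}.
\end{remark}

\end{document}
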